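\documentclass{amsart}
\usepackage{amssymb}
\def\d{\delta}
\def\ra{\rightarrow}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bG{{\bf G}}
\def\bV{{\bf V}}
\def\bP{{\bf P}}
\def\bU{{\bf U}}
\def\bS{{\bf S}}
\def\bK{{\bf K}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\gl{{\mathfrak{gl}}}
\def\Ver{{\rm Ver}}
\def\End{{\rm End}}
\def\RG{{\rm R}\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Differential cocycles of arbitrary degree]{Arithmetic differential cocycles\\ of arbitrary degree on $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
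Buium and Dupuy proved that, when Fermat quotients play the role of derivatives, every differential $1$-cocycle of $GL_n$ with values in its Lie algebra is scalar up to a coboundary. We find the exact range in which this remains true in higher degree, without inverting the odd prime $p$: it holds in degree $i$ if and only if $p\nmid n$ or $i\leq 2n-2$. In degree $2n-1$ the cocycles, taken modulo scalar cocycles and coboundaries, form a module isomorphic to $R/nR$, where $R$ is the ground ring.
\end{abstract}
\maketitle

\section{Introduction and main results}

The calculus developed in \cite{char,book} treats the Fermat quotient as a derivative. Buium and Dupuy \cite{BD} showed that Kolchin's logarithmic derivative \cite{kolchin} on $GL_n$, $n\geq 2$, has no counterpart in this calculus. Their theorem computes a first cohomology group. In this paper we decide for which triples $(i,n,p)$ it extends to the $i$-th cohomology group.

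We keep the arithmetic setting of \cite{BD}. Thus $p$ is an odd prime, $k$ is an algebraic closure of ${\mathbb F}_p$, $R$ is the ring of Witt vectors of $k$, $\phi$ is its Frobenius, and $\d x=(\phi(x)-x^p)/p$. A map between the sets of $R$-points of two smooth affine schemes is a {\it $\d$-map} if, for some finite $r$, it is given in coordinates by restricted power series in $x,\d x,\dots,\d^rx$.

\begin{definition}
Let $X$ be an algebraic representation of $GL_n$ on a finite free $R$-module. A {\it $\d$-cochain} of degree $i$ is a $\d$-map $f:GL_n(R)^i\ra X$. The $\d$-cochains form a complex $C^{\bullet}_{\d}(GL_n,X)$ under
\begin{align*}
df(g_1,\dots,g_{i+1})={}&g_1\cdot f(g_2,\dots,g_{i+1})+\sum_{j=1}^i(-1)^jf(g_1,\dots,g_jg_{j+1},\dots,g_{i+1})\\
&+(-1)^{i+1}f(g_1,\dots,g_i).
\end{align*}
Its cocycles are called {\it $\d$-cocycles} and its cohomology is denoted by $H^i_{\d}(GL_n,X)$.
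\end{definition}

The action on $R$ will be trivial and the action on $\gl_n=\gl_n(R)$ will be by conjugation.

\begin{remark}\

1) A $\d$-cocycle $\omega$ with values in $R$ gives a {\it scalar} $\d$-cocycle $\omega 1_n$ with values in $\gl_n$. There are many of these in each degree. Indeed $\psi(z)=p^{-1}\log(\phi(z)/z^p)$ is a $\d$-map and a homomorphism $R^{\times}\ra R$, cf. \cite{char}, and one can take cup products of the $1$-cocycles
$$\psi_j(g)=\phi^j(\psi(\det g)),\qquad j\geq 0.$$

2) The main theorem of \cite{BD} says that a $\d$-cocycle of degree $1$ with values in $\gl_n$ has the form $g\mapsto \omega(g)1_n+gvg^{-1}-v$, with $\omega$ a $\d$-cocycle factoring through the determinant. The last condition is automatic, since $SL_n(R)$ is the commutator subgroup of $GL_n(R)$.
\end{remark}

Our main result contains that theorem as the case $i=1$.

\begin{theorem}\label{main}
For $n,i\geq 1$ the following are equivalent.

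1) Every $\d$-cocycle $f:GL_n(R)^i\ra \gl_n$ can be written as
$$f=\omega 1_n+dh,$$
where $\omega$ is a $\d$-cocycle with values in $R$ and $h$ is a $\d$-cochain with values in $\gl_n$.

2) Either $p\nmid n$ or $i\leq 2n-2$.

\noindent When these conditions hold, the class of $\omega$ in $H^i_{\d}(GL_n,R)$ is determined by $f$.
\end{theorem}

One can also measure the failure outside this range. Let $\cE^i$ be the cokernel of the map $H^i_{\d}(GL_n,R)\ra H^i_{\d}(GL_n,\gl_n)$.

\begin{theorem}\label{secondary}
Assume $p\mid n$. Then $n\cE^i=0$ for all $i$, and there is an exact sequence
$$0\ra H^{2n-1}_{\d}(GL_n,R)\ra H^{2n-1}_{\d}(GL_n,\gl_n)\ra R/nR\ra 0.$$
For every $i\geq 2n$ the module $\cE^i$ contains a free $R/nR$-module of infinite rank.
\end{theorem}

So genuinely matrix valued $\d$-cocycles on $GL_n$ do exist when $p\mid n$, and the first ones occur in degree $2n-1$.

The proof in \cite{BD} solves the degree $1$ cocycle equation on an affine subgroup. Our argument is independent of it and has three steps. First, a Casimir operator on the jet groups shows that $n$ kills the cohomology of $\gl_n$ modulo scalars. This adapts the classical proof of Whitehead's lemma and settles the case $p\nmid n$. Second, we compute that cohomology up to degree $2n-1$ from the two largest orbits of $GL_n(W)$ on $W^n$, where $W$ is the Witt ring scheme. Here we use the device of letting a central torus kill the cohomology of a unipotent radical, as in \cite{NS}. Third, we lift the class found in degree $2n-1$ to a $\d$-cocycle with values in $\gl_n$.

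The last two steps borrow from the prismatic theory of Bhatt--Scholze, Drinfeld and Bhatt--Lurie \cite{BS,drinfeld,BL}. Lemma \ref{derham} is a form of the identification, in \cite{drinfeld,BL}, of the kernel of Frobenius on $W$ with the divided power additive group. Lemmas \ref{thom} and \ref{lift} are modeled on prismatic Chern classes and the Breuil--Kisin twist over the $q$-de Rham prism. We prove these lemmas directly, because $\d$-maps have finite order and this forces us to keep track of growth.

Section 2 describes jets in terms of Witt vectors and collects the cohomological tools. Section 3 contains the proofs of both theorems.

\section{Review of $p$-jets}

Unadorned tensor products are over $\bZ_p$. Let $W={\rm Spec}\ \bZ_p[x_0,x_1,\dots]$ be the ring scheme of $p$-typical Witt vectors and let $W_r$ be its quotient with coordinates $x_0,\dots,x_r$. We give $x_j$ the {\it weight} $p^j$. The ghost components $w_j=\sum_{i\leq j}p^ix_i^{p^{j-i}}$ identify $W_r$, over $\bQ_p$, with a product of affine lines. We write $[z]$ for the Teichm\"uller lift, $F$ for the Frobenius and $\Ver$ for the Verschiebung, so that
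$$F^*w_j=w_{j+1},\qquad F^*x_j\equiv x_j^p \bmod p,\qquad x\cdot\Ver(y)=\Ver(F(x)y).$$
A Witt vector is invertible if and only if its ghost components are. Where $p$ is nilpotent this just means that $x_0$ is invertible.

Set $\bG=GL_n(W)$, $\bG_r=GL_n(W_r)$, $\bV=W^n$ and $\bV_r=W_r^n$. The group $\bG_r$ is smooth and affine over $\bZ_p$, with generic fiber $GL_n^{r+1}$. It acts through $w_0$ on every representation of $GL_n$. The jet space $J^r(GL_n)$ of \cite{char}, whose functions are the $\d$-maps $GL_n(R)\ra R$ of order $r$, is the $p$-adic completion of $\bG_r\otimes R$; cf. \cite{borger,BPS}. The jet of $g\in GL_n(R)$ has ghost components $g,\phi(g),\dots,\phi^r(g)$. Write $C^{\bullet}(\bK,X)$ for the Hochschild complex of a flat affine group scheme $\bK$. For a representation $X$ of $GL_n$ on a finite free $\bZ_p$-module we get
\begin{equation}\label{compare}
C^{\bullet}_{\d}(GL_n,X\otimes R)=\varinjlim_r\ (C^{\bullet}(\bG_r,X)\otimes R)^{\wedge},
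\end{equation}
where $\wedge$ is $p$-adic completion. In particular $H^i(\bG,X)=\varinjlim H^i(\bG_r,X)$ maps to $H^i_{\d}(GL_n,X\otimes R)$, and the reduction of (\ref{compare}) modulo $p^m$ is $C^{\bullet}(\bG,X/p^m)\otimes R$.

We use the following standard facts; cf. \cite[I.4--I.6]{jantzen}.

(a) The complex $C^{\bullet}(\bK,X)$ computes the derived invariants $\RG(\bK,X)$. If $\bK$ has a central ${\mathbb G}_m$, only the part of $X$ fixed by it contributes.

(b) One has $\RG({\bf N}\rtimes\bK,X)=\RG(\bK,C^{\bullet}({\bf N},X))$. The projection onto $C^0({\bf N},X)$ induces the restriction to $\bK$.

(c) Let $\bK$ act on a quasi-compact separated scheme $Y$ and let $\cF$ be an equivariant quasi-coherent sheaf. Then $\RG_{\bK}(Y,\cF)=\RG(\bK,\RG(Y,\cF))$ commutes with filtered colimits. If the orbit map $\bK\ra Y$ of a point $y$ is faithfully flat, then by descent $\RG_{\bK}(Y,\cF)$ is the cohomology of the stabilizer of $y$ with values in the fiber of $\cF$ at $y$.

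Let $V=\bZ_p^n$ be the standard representation, with basis $e_1,\dots,e_n$. Put $\det=\wedge^nV$ and $e_{ij}=e_i\otimes e_j^*$. For $v=(v_1,\dots,v_n)\in\bV$ let $y_i=w_0(v_i)$. The functions $y_i$ span $V^*$, and their zero locus is $Z=\Ver(\bV)$. Let $\partial_i$ be the partial derivative with respect to $y_i$ in the ghost coordinates of $\bV$.

\begin{lemma}\label{derham}
The map $F:W\ra W$ is faithfully flat and the $\partial_i$ preserve $\cO(\bV)$. Embed $\cO(Z)$ into $\cO(\bV)$ by $(\Ver\circ F)^*$. Then $\Omega^{\bullet}=\cO(\bV)\otimes\wedge^{\bullet}V^*$, with differential $\sum dy_i\wedge\partial_i$, is a resolution of $\cO(Z)$ by free $\cO(Z)$-modules. It is equivariant for $\bV\rtimes\bG$, where $s\in\bV$ acts on $\bV$ by translation by $s$ and on $Z$ by translation by $\Ver(1)s$.
\end{lemma}

{\it Proof}. Equivariance is clear in ghost coordinates. The rest reduces, by taking tensor products, to $n=1$. From $\partial w_j=0$ for $j\geq 1$ we get
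$$\partial x_0=1,\qquad \partial x_j=-\sum_{i<j}x_i^{p^{j-i}-1}\partial x_i,$$
so $\partial$ preserves $\cO(W)$. For $m=\sum m_jp^j$ with $0\leq m_j<p$ put $x^{[m]}=\prod x_j^{m_j}$. These monomials are a basis of $\cO(W)$ over $F^*\cO(W)$, as one checks modulo $p$ in each weight. The operator $\partial$ is $F^*\cO(W)$-linear. Modulo $(p,x_0^p,x_1^p,\dots)$ we have $\partial x_j\equiv(-1)^j(x_0\cdots x_{j-1})^{p-1}$, so $\partial x^{[m]}$ is congruent to a unit multiple of $x^{[m-1]}$ for $m\geq 1$. By the graded Nakayama lemma, $\partial:\cO(W)/F^*\cO(W)\ra\cO(W)$ is bijective.\qed

\medskip

The local cohomology of $\cO_{\bV}$ along $Z$ is concentrated in degree $n$; call it $\cH$. It has a $\bZ_p$-basis consisting of the products of $y_1^{-m_1}\cdots y_n^{-m_n}$, all $m_i\geq 1$, with monomials in the remaining Witt coordinates. The condition $\sum m_i\leq n+a$ defines a $\bG$-stable $\cO(\bV)$-submodule $\cH_a$, and
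\begin{equation}\label{graded}
\cH_a/\cH_{a-1}=N_a\otimes\cO(Z),\qquad N_a=\det\otimes\Gamma^aV,\qquad a\geq 0.
\end{equation}
Here $\cH_{-1}=0$ and $\Gamma^aV=({\rm Sym}^aV^*)^*$ is the divided power.

The weight grading comes from the central subgroup ${\mathbb G}_m=\{[z]1_n\}$ of $\bG$. If this subgroup acts trivially on $X$, then forgetting supports and using (a) gives a morphism
\begin{equation}\label{tmap}
t:\RG(\bG,X\otimes\cH)[-n]\ra\RG(\bG,X\otimes\cO(\bV))=\RG(\bG,X).
\end{equation}
It is natural in $X$ and commutes, up to sign, with connecting maps and cup products. The same construction on $\bV_r$ gives a $\bG_r$-module $\cH^{(r)}$ and a morphism $t$ for $\bG_r$, compatible with (\ref{tmap}).

\section{Proofs of Theorems \ref{main} and \ref{secondary}}

Define $M$ by the exact sequence
\begin{equation}\label{basic}
0\ra\bZ_p\ra\End(V)\ra M\ra 0.
\end{equation}
We begin with a statement valid for all $n$.

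\begin{lemma}\label{casimir}
The groups $H^i(\bG_r,M)$ and $H^i(\bG,M)$ are killed by $n$. Moreover $H^i_{\d}(GL_n,M\otimes R)=H^i(\bG,M)\otimes R$.
\end{lemma}

{\it Proof}. The point $1+[\eta]e_{ij}$ of $\bG_r(\bZ_p[\eta]/\eta^2)$ has ghost components $(1+\eta e_{ij},1,\dots,1)$. It defines an element $D_{ij}$ of the Lie algebra of $\bG_r$ over $\bZ_p$. On the generic fiber the distribution $D=\sum D_{ij}D_{ji}$ is the Casimir element of the first factor of $GL_n^{r+1}$. By flatness $D$ commutes with $\bG_r$, so it is a natural endomorphism of all $\bG_r$-modules. It kills invariant vectors. Applying it to an injective resolution we see that it induces $0$ on $H^i(\bG_r,M)$. But
$$\sum_{i,j}[e_{ij},[e_{ji},x]]=2nx-2\,{\rm tr}(x)1_n,$$
so $D$ acts on $M$ as $2n$. This proves the first assertion.

Let $C=C^{\bullet}(\bG_r,M)\otimes R$. In the exact sequences
$$0\ra H^i(C)/p^m\ra H^i(C/p^m)\ra H^{i+1}(C)[p^m]\ra 0$$
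the left terms form an eventually constant tower and the right terms a pro-zero tower. So $C\ra C^{\wedge}$ is a quasi-isomorphism, and we conclude by (\ref{compare}).\qed

\medskip

Next we introduce the relevant classes. By Lemma \ref{derham} the complex $\det\otimes\Omega^{\bullet}$ resolves $\cH_0$. Its last differential is the divergence $V\otimes\cO(\bV)\ra\cO(\bV)$. The invariant element $1\in\cO(\bV)$ defines a class
$$\varepsilon\in H^n(\bG,\cH_0).$$
The element $\tau=\sum_{i,j}e_{ij}\otimes e_j\otimes y_i$ of $\End(V)\otimes V\otimes\cO(\bV)$ is $\bG$-invariant and has divergence $1_n$. So it defines a class $\xi_0\in H^{n-1}(\bG,M\otimes\cH_0)$, which the connecting map of (\ref{basic}) sends to $\pm\varepsilon$. Put
$$\xi=t(\xi_0)\in H^{2n-1}(\bG,M).$$
The connecting map sends $\xi$ to $\pm t(\varepsilon)\in H^{2n}(\bG,\bZ_p)$.

In the next three lemmas we assume $p\mid n$ and put $\Lambda=\bZ_p/n\bZ_p$. Except in the last assertion of Lemma \ref{first}, all schemes and modules are base changed to $\Lambda$.

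Let $V'=\langle e_2,\dots,e_n\rangle$ and let $\bG'=GL_{n-1}(W)$ be the lower right block of $\bG$. The stabilizer of $e_1\in\bV$ is $\bP=\bU\rtimes\bG'$, where $\bU\simeq W^{n-1}$ occupies the rest of the first row. The central torus ${\rm diag}(1,[z],\dots,[z])$ of $\bG'$ defines a grading, which we call the {\it level}; $V'$ has level $1$. Then $M=M_{-1}\oplus M_0\oplus M_1$, with $M_{-1}=\langle e_{12},\dots,e_{1n}\rangle=V'^*$ and $M_0=\End(V')$.

\begin{lemma}\label{mirabolic}
Let $N$ be a $\bP$-module all of whose levels are $\geq 0$. Restriction to $\bG'$, followed by the projection $M\ra M_{-1}$, is an isomorphism
$$\RG(\bP,M\otimes N)\simeq\RG(\bG',M_{-1}\otimes N).$$
In particular $\RG(\bP,M)=0$.
\end{lemma}

{\it Proof}. Write $N(l)$ for the part of level $l$. By (a) and (b) we only need the level $0$ part of the normalized complex of $\bU$ with values in $M\otimes N$. The augmentation ideal of $\cO(\bU)$ has positive levels, and its level $1$ part is $V'$. So the complex in question is
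$$(M_0\otimes N(0))\oplus(M_{-1}\otimes N(1))\ra V'\otimes M_{-1}\otimes N(0).$$
The group $\bU$ lowers levels, hence fixes $N(0)$. On the first summand the differential is therefore induced by the bracket $M_0\ra{\rm Hom}(M_{-1},M_{-1})$, which is bijective. So the projection onto $M_{-1}\otimes N(1)$ is a quasi-isomorphism. For $N=\Lambda$ this module is $0$.\qed

\medskip

The stabilizer of $\Ver(e_1)\in Z$ is $\tilde{\bP}=F^{-1}(\bP)$.

\begin{lemma}\label{second}
For $a\geq 1$ we have $\RG(\tilde{\bP},M\otimes N_a)=0$. For $a=0$,
$$H^j(\tilde{\bP},M\otimes N_0)\simeq H^{j-n+2}(\bG',\End(V'))\oplus H^{j-n+1}(\bG',\End(V')).$$
If $\beta\in F^*H^l(\bG,\Lambda)$, then restriction to $\tilde{\bP}$ and evaluation at $\Ver(e_1)$ send $\xi_0\cup\beta$ to $(0,\pm 1_{V'}\cup\beta|_{\bG'})$.
\end{lemma}

{\it Proof}. Let $\Sigma=\{v\in\bV;\ F(v)=e_1\}$. Let $\bS\subset\bG$ be the subgroup of matrices whose columns are $v,e_2,\dots,e_n$ with $v\in\Sigma$, and let ${\bf Q}=\bS\rtimes\bG'$. The group $\bS$ acts simply transitively on $\Sigma$, so
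$$\Sigma=\tilde{\bP}/\bP={\bf Q}/\bG'.$$
The fiber of $\Omega^{\bullet}$ at $\Ver(e_1)$ is a resolution $\cO(\Sigma)\otimes\wedge^{\bullet}V^*$ of the trivial $\tilde{\bP}$-module $\Lambda$. Since ${\bf Q}$ preserves $V'$, the quotient $M_{-1}={\rm Hom}(V',V/V')$ of $M$ is a ${\bf Q}$-module. Put $Y=M_{-1}\otimes N_a$. The map
$$\RG(\tilde{\bP},M\otimes N_a)\ra\RG({\bf Q},Y)$$
is an isomorphism. Indeed, after tensoring with the $j$-th term of the resolution it becomes, by (c), the map of Lemma \ref{mirabolic} for the module $N_a\otimes\wedge^jV^*=\Gamma^aV\otimes\wedge^{n-j}V$, whose levels are $\geq 0$.

The modules $Y\otimes\cO(\Sigma)\otimes\wedge^jV^*$ are acyclic for $\bS$. Their invariants are the invariant $Y$-valued forms. Evaluation at $e_1$ identifies these with the Chevalley--Eilenberg complex $C^{\bullet}({\mathfrak s},Y)$ of the Lie algebra
$${\mathfrak s}=\Lambda e_{11}\ltimes{\mathfrak n},\qquad {\mathfrak n}=\langle e_{21},\dots,e_{n1}\rangle.$$
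Thus $\RG({\bf Q},Y)=\RG(\bG',C^{\bullet}({\mathfrak s},Y))$. The complex $C^{\bullet}({\mathfrak s},Y)$ is the cone, shifted by $-1$, of $e_{11}$ acting on $C^{\bullet}({\mathfrak n},Y)=\wedge^{\bullet}{\mathfrak n}^*\otimes M_{-1}\otimes\det\otimes\Gamma^aV$. In the latter, level $0$ occurs only in degrees $n-2$ and $n-1$, where we find
$$V'^*\otimes V'\otimes e_1^{[a]}\ra V'^*\otimes V'e_1^{[a-1]}.$$
For $a\geq 1$ this map is bijective, because $e_{i1}\cdot e_1^{[a]}=e_ie_1^{[a-1]}$ for $i\geq 2$. For $a=0$ only $\End(V')$ remains, in degree $n-2$. On it $e_{11}$ acts as $(n-2)+1+1=n$, which is $0$ in $\Lambda$. This proves the first two assertions.

After projection to $M_{-1}$ and evaluation at $e_1$, the invariant form $\tau$ becomes $\sum_{j\geq 2}e_{1j}\otimes e_j$. This is $\pm 1_{V'}$ in degree $n-1$. Finally $F$ kills $\bS$, so $\beta|_{\bf Q}$ is the inflation of $\beta|_{\bG'}$. The last assertion follows.\qed

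\begin{lemma}\label{first}
There are maps
$$\rho:H^i(\bG,M\otimes\Lambda)\ra H^{i-2n+2}(\bG',\End(V'))\oplus H^{i-2n+1}(\bG',\End(V')),$$
bijective for $i\leq 2n-2$, such that $\rho(\xi\cup\beta)=(0,\pm 1_{V'}\cup\beta|_{\bG'})$ for $\beta\in F^*H^l(\bG,\Lambda)$. Over $\bZ_p$ we have $H^i(\bG,M)=0$ for $i\leq 2n-2$, and $H^{2n-1}(\bG,M)$ is the free $\Lambda$-module with basis $\xi$.
\end{lemma}

{\it Proof}. Since $p$ is nilpotent in $\Lambda$, the orbit map $\bG\ra\bV\setminus Z$ of $e_1$ is a Zariski locally trivial $\bP$-torsor. So the cone of (\ref{tmap}) for $X=M$ is
$$\RG_{\bG}(\bV\setminus Z,M\otimes\cO)=\RG(\bP,M)=0,$$
and $t$ identifies $H^i(\bG,M\otimes\Lambda)$ with $H^{i-n}(\bG,M\otimes\cH)$.

Let $Z'=\Ver^2(\bV)$. It is $\bG$-stable and is cut out by $2n$ coordinates. View $\cH$ as a sheaf on $\bV$. Its local cohomology along $Z'$ is concentrated in degree $n$. Hence
$$\RG(\bG,M\otimes\cH)\ra\RG_{\bG}(\bV\setminus Z',M\otimes\cH)$$
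is bijective on cohomology in degrees $\leq n-2$. The orbit map $\bG\ra Z\setminus Z'$ of $\Ver(e_1)$ is $g\mapsto\Ver(F(g)e_1)$, which is faithfully flat. By (\ref{graded}) and (c), the filtration by the $\cH_a$ induces on the target above an exhaustive filtration with graded pieces $\RG(\tilde{\bP},M\otimes N_a)$. By Lemma \ref{second} the target is therefore $\RG(\tilde{\bP},M\otimes N_0)$. The same lemma now gives $\rho$ and its properties.

Over $\bZ_p$, Lemma \ref{casimir} gives exact sequences
$$0\ra H^i(\bG,M)\ra H^i(\bG,M\otimes\Lambda)\ra H^{i+1}(\bG,M)\ra 0.$$
The middle term is $0$ for $i\leq 2n-3$ and is $\Lambda$ for $i=2n-2$. This proves the vanishing and shows that $H^{2n-1}(\bG,M)\simeq\Lambda$. Since $\rho(\xi)=(0,\pm 1_{V'})$ has order $|\Lambda|$, the class $\xi$ is a generator.\qed

\bigskip

Our remaining task is to lift $\xi$ to $H^{2n-1}_{\d}(GL_n,\gl_n)$, that is, to show that $t(\varepsilon)$ dies in $H^{2n}_{\d}(GL_n,R)$. We work again over $\bZ_p$, and the next four lemmas hold for every $n\geq 1$. Put
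$$A=\bZ_p[[T]],\qquad q=1+T,\qquad \Phi=1+q+\dots+q^{p-1},\qquad A_b=A/\Phi^bA.$$
Then $A_1=\bZ_p[\zeta]$, where the image $\zeta$ of $q$ is a primitive $p$-th root of unity. Fix a positive integer $\chi$ that topologically generates $\bZ_p^{\times}$. Let $\gamma$ be the automorphism $q\mapsto q^{\chi}$ of $A$, and let
$$\alpha=\left(\frac{\gamma T}{\chi T}\right)^n\in A^{\times},\qquad \varpi=1+[q]+\dots+[q]^{p-1}\in W(A).$$
The polynomial $u(q)=\gamma\Phi/\Phi$ satisfies $u(1)=1$. So $\gamma\varpi=u([q])\varpi$, and $u([q])$ is a unit.

Let $s\in\bV$ act on $\bV$, over $A_b$, by $v\mapsto v+\varpi s$. This changes $y_i$ by a multiple of the nilpotent element $\Phi$, so $\bV$ acts on $\cH\otimes A_b$. Let $\cT_b^{\bullet}$ be the weight $0$ part of the corresponding Hochschild complex. It is a complex of $\bG$-modules. It carries a semilinear automorphism $\gamma$ commuting with $\bG$: apply $\gamma$ to the coefficients of a cochain $f(s_1,\dots,s_j;v)$ and then replace each $s_i$ by $u([q])^{-1}s_i$.

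Let $\cK^j_a$ be the weight $0$ part of $\cO(\bV^j)\otimes\cH_a$. It is a finite free $\bZ_p$-module, and $\cT_b^j=\bigcup_a\cK_a^j\otimes A_b$. The map $\gamma$ preserves $\cK^j_a\otimes A_b$. The binomial expansion of the negative powers of $y_i$ shows that the differential maps
\begin{equation}\label{poles}
\cK_a^j\quad\text{into}\quad\sum_{l\geq 0}\cK^{j+1}_{a+l}\otimes\Phi^lA_b.
\end{equation}
Over $A_1$ the ghost components of $\varpi$ are $0,p,p,\dots$, so $\varpi=\Ver(1)$. The differential of $\cT_1^{\bullet}$ is thus defined over $\bZ_p$ and makes each $\cK_a^{\bullet}$ a complex.

\begin{lemma}\label{thom}\

1) The cohomology of $\cK^{\bullet}_a$ is concentrated in degree $n$. It is free of rank $1$, with basis the $\bG$-invariant class $\theta_0$ defined by $1\in\det\otimes\Omega^n$.

2) The cohomology of $\cT^{\bullet}_b$ is concentrated in degree $n$. There is an element $\theta\in\varprojlim_bH^n(\cT^{\bullet}_b)$ lifting $\theta_0$ such that $\gamma\theta=\alpha\theta$.
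\end{lemma}

{\it Proof}. The modules $\Omega^j$ are acyclic for $\bV$, and their invariants are the constant forms. So $H^j(\bV,N_l\otimes\cO(Z))=N_l\otimes\wedge^jV^*$. This has weight $j-n-l$, which is $0$ only for $j=n$ and $l=0$. By (\ref{graded}) we get 1). Filtering by powers of $\Phi$ we see that $\cT_b^{\bullet}$ has cohomology only in degree $n$, and that $H^n(\cT_b^{\bullet})$ is free of rank $1$ over $A_b$, any lift of $\theta_0$ being a basis.

To construct $\theta$ assume first $n=1$. Write $y=w_0(v)$ and $s_0=w_0(s)$; then $\theta_0$ is, up to sign, the class of $s_0/y$. Replacing $\cH$ by $\cO(W)[y^{-1}]$ adds only the constant cochains to $\cT_b^{\bullet}$, and does not change $H^1$. For a $1$-cocycle $f(s;v)$ of this larger complex put
$${\rm ev}(f)=f([q]-1;1).$$
Since $f(0;v)=0$ we have ${\rm ev}(f)\in TA_b$. If $f$ is the coboundary of $h$ then ${\rm ev}(f)=h([q^p])-h(1)$, which vanishes because $h$ has weight $0$. So we have a linear map ${\rm ev}:H^1(\cT_b^{\bullet})\ra TA_b$. After inverting $p$ consider the cocycle and the unit
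$$\ell=\Phi^{-1}\log(1+\Phi s_0/y),\qquad \lambda=(\Phi T)^{-1}\log(1+\Phi T),$$
both defined by their expansions in powers of $\Phi$. A basis of $H^1(\cT_b^{\bullet})$ lifting the class of $s_0/y$ has the form $c\ell$, with $c\in A_b[1/p]$ and $c\equiv 1$ mod $\Phi$. Now ${\rm ev}(c\ell)=c\lambda T$, and $T$ is invertible in $A_b[1/p]$. So $c\lambda$ lies in $A_b$, and it is a unit because it is $1$ modulo $\Phi$. Hence $\lambda^{-1}\ell$ is itself a basis of $H^1(\cT_b^{\bullet})$, for every $b$. Since $1+\Phi T=q^p$ we have
$$\gamma\ell=u(q)^{-1}\ell,\qquad \gamma\lambda=u(q)^{-1}\frac{\chi T}{\gamma T}\lambda.$$
So $\gamma$ multiplies $\lambda^{-1}\ell$ by $\gamma T/\chi T$, as required.

For general $n$ the module $\cH$ is the tensor product of $n$ copies of the module for $n=1$. Take the external cup product of $n$ copies of $\lambda^{-1}\ell$. It is multiplied by $\alpha$ under $\gamma$. By the K\"unneth formula its reduction modulo $\Phi$ is a basis of $H^n(\cK_0^{\bullet})$, so a multiple of it by an element of $\bZ_p^{\times}$ lifts $\theta_0$.\qed

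\medskip

We now make $\theta$ equivariant, with bounds. Let $\Delta(g)=\det w_0(g)$. Let $\cF_a\subset\cO(\bG)$ consist of the functions $g\mapsto\Delta(g)^{a+1}h(g^{-1})$, where $h$ is a polynomial of weight $n(a+1)$ in the Witt coordinates of the matrix entries. The $\cF_a$, $a\geq 0$, form an increasing chain of subcoalgebras containing $1$. Each is finite free and saturated in $\cO(\bG)$.

The matrix coefficients of $\cK_a^j$ lie in $\cF_a$. Indeed, a basis vector is the product of some $\prod y_i^{-m_i}$, with $\sum m_i=n+l$ and $l\leq a$, and a monomial of weight $n+l$. The first factor lies in a copy of $\det\otimes\Gamma^lV$. By Cramer's rule its coefficients are $\Delta^{l+1}$ times polynomials of weight $(n-1)l$ in $g^{-1}$. Those of the second factor have weight $n+l$ in $g^{-1}$. The products lie in $\cF_l$. Put
$$L^{i,j}_a=\cF_a^{\otimes i}\otimes\cK_a^j.$$
In particular $L_a^{\bullet,0}$ is a saturated subcomplex of $C^{\bullet}(\bG,\cH)$.

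\begin{lemma}\label{lift}
In $\varprojlim_bC^{\bullet}(\bG,\cH)\otimes A_b$ there are a cocycle $c$ of degree $n$ and a cochain $c'=\sum_{a\geq 0}\Phi^ac'_a$, with $c'_a\in L_a^{n-1,0}\otimes A$, such that
$$\alpha^{-1}\gamma c-c=dc'.$$
The reduction of $c$ modulo $\Phi$ lies in $L_0^{n,0}\otimes A_1$ and represents $\varepsilon\otimes 1$. Here $\gamma$ acts on the coefficients only.
\end{lemma}

{\it Proof}. Let $\cD^{i,j}\subset\varprojlim_bC^i(\bG,\cT_b^j)$ be the set of all sums $\sum_{a\geq 0}\Phi^af_a$ with $f_a\in L_a^{i,j}\otimes A$. By (\ref{poles}) this is a double complex, and it is stable under $\gamma$. Filter it by the subcomplexes $\cD_b$ of elements that vanish over $A_b$. Choose complements $L'_l$ with $L_a^{i,j}=\bigoplus_{l\leq a}L'_l$. Then $\cD^{i,j}=\prod_lL'_l\otimes\Phi^lA$. So $\cD$ is complete, and
$$\cD_a/\cD_{a+1}=\cF_a^{\otimes\bullet}\otimes\cK_a^{\bullet}\otimes A_1.$$
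By Lemma \ref{thom} the cohomology of this quotient in total degree $m$ is $H^{m-n}(\cF_a^{\otimes\bullet})\otimes A_1$, where $\cF_a^{\otimes\bullet}\subset C^{\bullet}(\bG,\bZ_p)$. It vanishes for $m<n$. It also vanishes for $m=n+1$, because $GL_n^{r+1}$ has no non-zero homomorphism to ${\mathbb G}_a$. For $m=n$ the projection onto $i=0$ maps it isomorphically to $H^n(\cT_1^{\bullet})$. By induction $H^n(\cD/\cD_b)=H^n(\cT_b^{\bullet})$ and $H^{n-1}(\cD/\cD_b)=0$. Therefore
$$H^n(\cD)=\varprojlim_bH^n(\cT_b^{\bullet}).$$
Let $\Theta$ be a cocycle of $\cD$ representing $\theta$. Then $\alpha^{-1}\gamma\Theta-\Theta$ is the total differential of some $\Theta'\in\cD$. We let $c,c'$ be the components of $\Theta,\Theta'$ with $j=0$.

Modulo $\Phi$, the cocycle $\Theta$ defines a class in $H^n(\bV\rtimes\bG,\cH_0)\otimes A_1$. By (a), (b) and Lemma \ref{thom}, such a class is determined by its restriction to $\bV$. So it is the class of the invariant element $1\in\det\otimes\Omega^n$, whose restriction to $\bG$ is $\varepsilon$.\qed

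\medskip

The next lemma allows us to recover $c$ modulo $\Phi$ from $\alpha^{-1}\gamma c-c$. We use Amice's theorem \cite{amice}: a continuous function $\sum a_j\binom{x}{j}$ on $\bZ_p$ is locally analytic if and only if $\liminf v_p(a_j)/j>0$.

\begin{lemma}\label{functional}
There are a continuous $\bZ_p$-linear map $\mu:A\ra A_1$ and a real number $\kappa>0$ such that $\mu(\alpha^{-1}\gamma f-f)=f(\zeta)$ for all $f=f(q)\in A$, and $\mu(\Phi^aA)\subset p^{\lceil\kappa a\rceil}A_1$ for all large $a$.
\end{lemma}

{\it Proof}. Put $B=T^{-n}A$ and $\tilde{\gamma}=\chi^n\gamma$, and define $\pi:B\ra A_1$ by $\pi(g)=(T^ng)(\zeta)$. We have $\alpha^{-1}\gamma(T^ng)=T^n\tilde{\gamma}g$. So we look for $\nu:B\ra A_1$ with $\nu\circ(\tilde{\gamma}-1)=\pi$, and we will set $\mu(f)=\nu(T^{-n}f)$.

Identify $A$ with the measures on $\bZ_p$, so that $q^x$ is the Dirac measure at $x$. Let $I_j$ be the module of measures of total mass $0$ supported on $p^j\bZ_p$, and let $B_j=B/I_j$. By compactness $B=\varprojlim B_j$, and the same holds modulo $p^m$. The map $\pi$ factors through $B_1$. The module $B_0=B/TA$ is finite free. The quotient $I_j/I_{j+1}$ consists of the measures on $p^j\bZ_p^{\times}$. Multiplication by $(x/p^j)^{-n}$ identifies it with $\bZ_p[[\bZ_p^{\times}]]$, with $\tilde{\gamma}$ acting as the group element $\chi$. On this module $\tilde{\gamma}-1$ is injective modulo $p$ and has cokernel $\bZ_p$.

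It follows that $B_j$ is torsion free and that $B_j/(\tilde{\gamma}-1)B_j$ is finitely generated over $\bZ_p$. It also follows that the transition maps between the modules of $\tilde{\gamma}$-invariants in $B_j\otimes\bQ_p/\bZ_p$ are injective. The first of these modules is Artinian, so the transition maps are bijective from some $J\geq 1$ on. Thus, for every $m$, each invariant of $B_J/p^m$ lifts to an invariant of $B/p^m$.

We claim that for $g\in B_J$,
\begin{equation}\label{divisible}
(\tilde{\gamma}-1)g\in p^mB_J\quad\Longrightarrow\quad\pi(g)\in p^mA_1.
\end{equation}
Lift $g$ modulo $p^m$ to an invariant $g'\in B/p^m\subset(\bZ/p^m)((T))$. Some positive power of $\gamma$ fixes $g'$. That power has infinite order on ${\mathbb F}_p((T))$, and this field is finite over the closed subfield generated by any non-constant element. So only constants are fixed, and by induction on $m$ we get $g'\in\bZ/p^m$. Moreover $(\chi^n-1)g'=0$. Since $\pi(g)\equiv(\zeta-1)^ng'$, it suffices to check that $\chi^n-1$ divides $(\zeta-1)^n$. If $p-1\nmid n$ it is a unit. Otherwise
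$$v_p(\chi^n-1)=1+v_p(n)\leq p^{v_p(n)}\leq n/(p-1)=v_p((\zeta-1)^n).$$
This proves (\ref{divisible}).

By (\ref{divisible}) the rule $\nu((\tilde{\gamma}-1)g)=\pi(g)$ is well defined on $(\tilde{\gamma}-1)B_J$ and extends, with values in $A_1$, to the saturation of this submodule. The submodule has finite index in its saturation, and the saturation has a finite free complement in $B_J$. So $\nu$ extends to $B_J$, and it is continuous by compactness.

For the growth condition consider the function
$$\varphi(x)=\nu(q^x-1)=\sum_{j\geq 1}\nu(T^j)\binom{x}{j}.$$
It vanishes on $p^J\bZ_p$ and satisfies $\chi^n\varphi(\chi x)-\varphi(x)=(\zeta-1)^n(\zeta^x-1)$. Let $\chi_1=\chi^{p-1}$. Iterating, we get $\chi_1^n\varphi(\chi_1x)-\varphi(x)=h(x)$, where $h$ depends only on $x$ modulo $p$. Therefore $x^n(\varphi(x)-h(x)/(\chi_1^n-1))$ is invariant under $\chi_1$, hence under $1+p\bZ_p$. So $\varphi$ is locally analytic on $\bZ_p$. By Amice's theorem $v_p(\mu(T^j))$ grows at least linearly in $j$. Since $\Phi^aA\subset(p,T)^a$, we are done.\qed

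\begin{lemma}\label{dies}
The image of $t(\varepsilon)$ in $H^{2n}_{\d}(GL_n,R)$ is $0$.
\end{lemma}

{\it Proof}. Apply to the identity of Lemma \ref{lift} the map $\mu$, followed by a $\bZ_p$-linear retraction $A_1\ra\bZ_p$. We get a cocycle $e\in L_0^{n,0}$ representing $\varepsilon$ and a $p$-adically convergent expansion
$$e=\sum_{a\geq 0}df_a,\qquad f_a\in L_a^{n-1,0}.$$
There is an $a_0\geq 1$ such that $f_a\in p^{\lceil\kappa a\rceil}L_a^{n-1,0}$ for $a\geq a_0$. Since $L_b^{n,0}$ is saturated, we also have
\begin{equation}\label{tail}
e-\sum_{a<b}df_a\in p^{\lceil\kappa b\rceil}L_b^{n,0}\qquad\text{for }b\geq a_0.
\end{equation}
The sum $\sum f_a$ may involve infinitely many Witt coordinates. We replace it by a cochain of finite order as follows.

Over $\bQ_p$ define a ring section $\sigma_r:W_r\ra W$ of the projection by
$$(w_0,\dots,w_r)\mapsto(w_0,\dots,w_r,w_r,w_r,\dots).$$
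Put $\eta_r=(r+2)/p^{r+1}$. We claim that $v_p(\sigma_r^*x_j)\geq 1-\eta_rp^j$ for $j>r$, where $v_p$ is the least valuation of a coefficient. Apply $\sigma_r^*$ to
$$x_j=p^{-j}w_j-\sum_{i<j}p^{i-j}x_i^{p^{j-i}}.$$
The first term and the terms with $i\leq r$ have valuation $\geq-j\geq 1-\eta_rp^j$. By induction those with $i>r$ have valuation $\geq i-j+p^{j-i}-\eta_rp^j\geq 1-\eta_rp^j$. This proves the claim. Hence $\sigma_r^*$ lowers the valuation of a polynomial of weight $w$ by at most $\eta_rw$.

The section $\sigma_r$ induces a homomorphism $\bG_r\ra\bG$ and an equivariant map $\bV_r\ra\bV$ over $\bQ_p$, preserving $\Delta$ and the $y_i$. So we get a map of complexes
$$\sigma_r^*:C^{\bullet}(\bG,\cH)\ra C^{\bullet}(\bG_r,\cH^{(r)})\otimes\bQ_p,$$
which is the identity on $C^{\bullet}(\bG_r,\cH^{(r)})$. On $L_a^{i,0}$, $i\leq n$, it lowers valuations by at most
$$\eta_r(in(a+1)+n+a)\leq\eta_rn(n+1)(a+1).$$
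Choose $r$ so large that this is $\leq\kappa a/2$ for all $a\geq 1$, and that $e$ and the $f_a$ with $a<a_0$ belong to $C^{\bullet}(\bG_r,\cH^{(r)})$. Then all $\sigma_r^*f_a$ are integral and they tend to $0$. By (\ref{tail}),
$$e=d\Big(\sum_{a\geq 0}\sigma_r^*f_a\Big)\quad\text{in}\quad C^{\bullet}(\bG_r,\cH^{(r)})^{\wedge}.$$
For torsion free complexes $p$-adic completion agrees with derived completion. So the morphism $t$ for $\bG_r$ extends to the completed complexes, and $t([e])$ dies in the cohomology of $C^{\bullet}(\bG_r,\bZ_p)^{\wedge}$. We conclude by (\ref{compare}).\qed

\bigskip

{\it Proof of Theorem \ref{secondary}}.
The sequence (\ref{basic}) splits as a sequence of $\bZ_p$-modules, so it induces a short exact sequence of complexes of $\d$-cochains. By Lemma \ref{casimir} the long exact sequence reads
\begin{equation}\label{long}
\begin{split}
H^{i-1}(\bG,M)\otimes R&\ra H^i_{\d}(GL_n,R)\ra H^i_{\d}(GL_n,\gl_n)\\
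&\ra H^i(\bG,M)\otimes R\ra H^{i+1}_{\d}(GL_n,R).
\end{split}
\end{equation}
So $\cE^i$ embeds into $H^i(\bG,M)\otimes R$ and is killed by $n$. Take $i=2n-1$. By Lemma \ref{first} the first term of (\ref{long}) is $0$ and the fourth is $(R/nR)\xi$. By Lemma \ref{dies} the last map kills $\xi$. This gives the exact sequence in the theorem, together with a class $\tilde{\xi}\in H_{\d}^{2n-1}(GL_n,\gl_n)$ lifting $\xi$.

Now let $i=2n-1+l$ with $l\geq 1$. For $J=(j_1,\dots,j_l)$ with $1\leq j_1<\dots<j_l$ put $\psi_J=\psi_{j_1}\cup\dots\cup\psi_{j_l}$. We show that the classes $\tilde{\xi}\cup\psi_J$ are linearly independent in $\cE^i$ over $R/nR$. Suppose $\sum c_J\,\xi\cup\psi_J=0$ with $c_J\in R$, and reduce this relation modulo $n$. As functions on jets $\psi_j=F^*\psi_{j-1}$, so Lemma \ref{first} applies to $\beta=\psi_J$. Apply $\rho$ and then the trace of $V'$. Since $n-1$ is a unit we get
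$$\sum c_J\psi_J|_{\bG'}=0\quad\text{in}\quad H^l(\bG',\Lambda)\otimes R.$$
Evaluate on the jets of the matrices ${\rm diag}(1,z,1,\dots,1)$, $z\in R^{\times}$. On an abelian group acting trivially, the antisymmetrization of a coboundary is $0$. Hence
$$\sum_Jc_J\det\big(\phi^{j_a}(\psi(z_b))\big)_{1\leq a,b\leq l}\equiv 0\mod n$$
for all $z_1,\dots,z_l\in R^{\times}$. Assume some $c_J\notin nR$. Divide by the largest power of $p$ dividing all the $c_J$ and reduce modulo $p$. The reduction of $\psi$ is onto $k$, because $\psi(1+px)\equiv x^p$. So we obtain a non-trivial $k$-linear relation among the polynomials $\det(X_b^{p^{j_a}})$. This is impossible, since they are non-zero and no two of them share a monomial.\qed

\bigskip

{\it Proof of Theorem \ref{main}}.
Condition 1) says that $\cE^i=0$. Assume 2). Then $H^{i-1}(\bG,M)=H^i(\bG,M)=0$, by Lemma \ref{casimir} if $p\nmid n$ and by Lemma \ref{first} if $p\mid n$. By (\ref{long}) the map $H^i_{\d}(GL_n,R)\ra H^i_{\d}(GL_n,\gl_n)$ is bijective. This gives 1) and the uniqueness of the class of $\omega$. If 2) fails, then $p\mid n$ and $i\geq 2n-1$, and $\cE^i\neq 0$ by Theorem \ref{secondary}.\qed

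\end{document}
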